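\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\title{Circle-valued Morse theory and torsion\\ for families of gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings and Lee related the closed orbits of a generic circle-valued
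gradient flow to Reidemeister torsion. We extend their formula to families of
flows on the fibres of a bundle $E\to B$. It becomes an identity among three
cohomology classes:
\begin{description}
\item{(a)} the class swept out by the closed orbits;
\item{(b)} a class built from the family of Morse complexes and the flow lines
between critical points; and
\item{(c)} a topological invariant of the bundle.
\end{description}
No transversality is assumed. We also prove a version for arbitrary critical
sets, in any multiplicative cohomology theory that orients the fibres, and a
version without acyclicity.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

A Morse function $\phi:X^n\to S^1$ on a closed oriented manifold has two kinds
of distinguished gradient trajectories. The flow lines between critical points
define Novikov's Morse complex $M$, over Laurent series in $t$. The closed
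orbits correspond to periodic points of the partially defined return map $f$
of a regular level set. Hutchings and Lee \cite{HL} proved that together they
compute a Reidemeister torsion $\tau(X,\phi)$. In logarithmic form, their main
theorem says that if the flow is generic and $M$ is rationally acyclic, then up
to a constant term
\begin{equation}\label{eq:HL}
(-1)^n\sum_{k\ge1}\Fix(f^k)\,t^k-t\frac{d}{dt}\log\tau(M)
=-t\frac{d}{dt}\log\tau(X,\phi).
\end{equation}
Here $\Fix$ counts fixed points with their Lefschetz signs.

This theorem has been extended to abelian covers \cite{HL2}, to closed 1-forms
\cite{H}, and to non-acyclic complexes and nonabelian covers
\cite{P1,P2,S1}. These formulas concern one flow at a time. They assume
nondegenerate zeros and a transversality condition.

We prove the corresponding formula for a family of flows over a manifold $B$.
The closed orbits now sweep out a chain of dimension $\dim B+1$, whose class
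cannot be read off from a single fibre. Transversality is no longer available.
Already in generic one-parameter families a critical point can be joined to
itself, closed orbits are then created or destroyed, and the iterates of such a
connection are not cut out transversely \cite{H}. Our construction of the Morse
complex, and our proof, avoid transversality altogether.

\subsection{Counting closed orbits in a family}

Let $\pi:E\to B$ be a smooth bundle of closed $n$-manifolds over a closed
manifold, with oriented vertical tangent bundle. Let $\omega$ be a closed 1-form
on $E$. Let $\tilde E\to E$ be a regular covering with group $G$ on which
$\omega=dF$, with $F\circ g-F$ constant for each $g\in G$. Let $v$ be a smooth
vertical vector field, with flow $\Phi_s$ and zero set $C$, such that
\[
\omega(v)>0\quad\text{on }E\setminus C .
\]
In the {\em cyclic case}, $\omega=d\phi$ for a smooth map $\phi:E\to S^1$, the
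covering is pulled back from $\R\to S^1$, and $F(tx)=F(x)+1$ for the generator
$t$ of $G$. Until \S\ref{sec:general}, cohomology has real coefficients.

\paragraph{The topological term.}
Put
\[
Y=(\tilde E\times_B\tilde E)/G,\qquad h(x,y)=F(x)-F(y).
\]
Let $\Delta\subset Y$ be the diagonal, and let $L=\{(gy,y):g\ne1\}\subset Y$.
Then $L$ is a covering space of $E$. If $G$ is abelian, $L$ is a union of copies
$L_g$ of $E$, one for each $g\neq1$, and a class on $L$ is a series with
coefficients in $H^*(E)$.

Call a closed set $A\subset Y$ {\em admissible\/} if $A\cap\{h\le c\}$ is compact
for every $c$. For $V\subset Y$ put
\[
H^*_A(V)=H^*(V,V\setminus A),\qquad
H^*_+(V)=\varinjlim_{A\text{ admissible}}H^*_A(V).
\]
Define $H^*_+(\tilde E_b)$ in the same way, with $F$ in place of $h$. This is the
Novikov cohomology of the fibre over $b$. We call the fibres {\em acyclic\/} if
it vanishes. In the cyclic case this is the hypothesis of \cite{HL}.

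If the fibres are acyclic then $H^*_+(Y)=0$ (Lemma~\ref{lem:acyclic}). So for
admissible $A$, the connecting map
$\delta:H^{n-1}_+(Y\setminus A)\to H^n_A(Y)$ is an isomorphism. Define
\[
\tr a=(\delta^{-1}a)|_{L\setminus A}\in H^{n-1}_+(L\setminus A),
\qquad a\in H^n_A(Y).
\]
In terms of forms, we write $a=da'$ and restrict $a'$ to $L$. Applying this to
the Thom class of the diagonal gives the {\em torsion class}
\[
\cT=\tr[\Delta]\in H^{n-1}_+(L).
\]
It depends only on the oriented topological bundle, the covering and $[\omega]$.

\paragraph{The closed orbit term.}
Let
\[
\Gamma=\{(\Phi_sy,y): s\ge0,\ v(y)\neq0\}\subset Y .
\]
Let $R$ be the smallest closed transitive relation containing
$\Gamma\cup\Delta$, and put $K=R\setminus\Gamma$. By Lemma~\ref{lem:relation},
$\Gamma$ is a closed submanifold of $Y\setminus K$, of codimension $n-1$, with
boundary $\Delta\setminus K$. Let $U$ be the Thom class of
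$\Gamma\setminus\Delta$, normalized by $\delta U=[\Delta]$ on $Y\setminus K$.
Put
\[
\cZ=U|_{L\setminus K}\in H^{n-1}_+(L\setminus K).
\]
A point of $\Gamma\cap L$ is a closed orbit, possibly multiply covered, with a
marked point. So $\cZ$ is the fixed point class of the closed orbits. Where the
intersection is transverse, it is dual to the manifold they sweep out.

\paragraph{The Morse term.}
Call $(\omega,v)$ a {\em Morse family\/} if $\omega$ is a Morse form on each fibre
and, near $C$, the field $v$ is its gradient for some vertical metric. Then
$(x,y)\in K$ means that a broken flow line leads from $y$ to $x$ through at least
one zero. Thus $K\cap L$ consists of the points of broken closed orbits. In
\S\ref{sec:geometry} we enlarge $K$ to an open set $\cN_\eps$ by letting flow
lines jump inside $\eps$-boxes around the zeros. These sets shrink to $K$ as
$\eps\to0$.

Let $\Omega$ be the space of forms on $\tilde E$ whose support meets each
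$\{F\le c\}$ in a compact set. Define $M$ in the same way, using forms on
$\tilde C$ with values in the orientation line of the negative eigenspace of the
Hessian. Grade $M$ by form degree plus Morse index. So $M$ consists of the forms
on $B$ with values in the Novikov chain groups of the fibres. We consider
$G$-equivariant, $\Omega^*(B)$-linear operators between these two spaces that
have smooth kernels. Such an operator is {\em admissible\/} if the support of its
kernel is, and {\em controlled\/} if that support lies in $\cN_\eps$.

A {\em Morse model\/} is a pair of controlled operators of degree zero,
\[
\alpha:M\to\Omega,\qquad\beta:\Omega\to M,
\]
such that $\beta\alpha=1$ and $\alpha\beta$ commutes with $d$. The kernel of
$\alpha$ consists of forms $\alpha_p$ concentrated near the ascending manifolds
of the zeros $p$. That of $\beta$ consists of forms $\beta_p$ concentrated near
the descending manifolds. The operator
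\[
d_M=\beta d\alpha
\]
has square zero, so it is a flat superconnection on $B$. This is the Morse
complex of the family. For one Morse--Smale flow it agrees with Novikov's complex
to any prescribed order when $\eps$ is small (Lemma~\ref{lem:classical}). A
{\em contraction\/} is an admissible operator $W$ on $M$, of degree $-1$, with
$d_MW+Wd_M=1$.

\begin{thm}\label{thm:main}
Let $(\omega,v)$ be any Morse family, and let $\eps$ be sufficiently small.
\begin{description}
\item{(a)} Morse models exist.
\item{(b)} Suppose the fibres are acyclic. Then every Morse model has a
contraction, and for every model and every contraction $W$,
\[
\cZ+\bigl[(\alpha W\beta)|_L\bigr]=\cT
\qquad\text{in }H^{n-1}_+(L\setminus\overline{\cN_\eps}).
\]
\end{description}
\end{thm}

\paragraph{Notes.}
The kernel of $\alpha W\beta$ is $\sum\pm\alpha_pW_{pq}\beta_q$. Its restriction
to $L$ is a smoothed sum of the spaces of flow lines between zeros, weighted by
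the entries of $W$. If the zeros have only two adjacent indices, then $W$ is just
the inverse of the fibrewise differential.

We remove the broken closed orbits because the closed orbit chain has its
boundary there. For a generic metric this loses no information
(Proposition~\ref{pro:generic}).

When $B$ is a point, multiplying the three terms by $d\phi$ and integrating gives
the three terms of (\ref{eq:HL}); see \S\ref{sec:point}. In
\S\ref{sec:example} we give a bundle for which $\cT$ vanishes on every fibre, but
$\cT_{t^k}\ne0$ for every $k\geq1$.

\subsection{A formula on the base}

Pairing with 1-forms expresses the Morse term through the complex $(M,d_M)$
alone. Let $G$ be abelian. Let $\eta_0,\dots,\eta_j$ be closed 1-forms on $E$ with
$\eta_i=dF_i$ on $\tilde E$, where each $F_i\circ g-F_i$ is constant. Let $F_i$
act on $M$ by multiplication. Write $\Str_g$ for the coefficient of $g$ in the
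supertrace, which is a form on $B$.

\begin{thm}\label{thm:base}
In the situation of Theorem~\ref{thm:main}(b), suppose that no broken closed
orbit has class $g\neq1$. Put $\eta=\eta_0\wedge\dots\wedge\eta_j$. Then for small
$\eps$, in $H^j(B)$,
\[
\pi_*(\eta\wedge\cZ_g)
+\Bigl[\Str_g\bigl([d_M,F_0]\cdots[d_M,F_j]\,W\bigr)\Bigr]
=\pi_*(\eta\wedge\cT_g).
\]
\end{thm}

For $j=0$ the middle term is, up to sign, a logarithmic derivative of $\tau(M)$.
The terms with $j>0$ are its higher analogues.

\paragraph{Example.}
Let $B=\R/\Z$, with coordinate $s$. Suppose $M$ has one generator in each of two
adjacent degrees, with constant differential $u$ and with monodromy $b\in G$. Let
$\partial_i$ be the derivation $g\mapsto\eta_i(g)g$. We may take
$[d_M,F_i]=\eta_i(b)\,ds-\partial_iu$. For $j=1$ the middle terms then integrate
to the coefficients of
\[
\pm\bigl(\eta_0(b)\,\partial_1u-\eta_1(b)\,\partial_0u\bigr)/u .
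\]
This is $\pm\,d\log b\wedge d\log u$, the differential form attached to the
Steinberg symbol $\{b,u\}$.

\subsection{Removing the other hypotheses}\label{sec:general}

A generic function on $E$ need not be Morse on every fibre. The formula survives
for arbitrary critical sets, with an intrinsic definition of the Morse term. In
the next theorem, $H$ is any cohomology theory with a graded commutative product
in which the vertical tangent bundle is oriented. Integral cohomology and
oriented cobordism are examples. A {\em connecting orbit\/} is an orbit, possibly
constant, over which $\omega$ has finite integral.

\begin{thm}\label{thm:general}
Make no assumption on the zeros of $v$, but suppose that $R$ is admissible. This
always holds in the cyclic case, and for Morse families.
\begin{description}
\item{(a)} The convolution product on $H^*_K(Y)$ has a unit $\mu\in H^n_K(Y)$, and
$[\Delta]-\mu=\delta U$ in $H^n_{\Delta\cup K}(Y)$.
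\item{(b)} Suppose the fibres are acyclic, and put $\cM=\tr\mu$. Then
\[
\cZ+\cM=\cT\qquad\text{in }H^{n-1}_+(L\setminus K).
\]
The class $\cM$ comes from a class supported over connecting orbits. On all of
$L$, the class $\cT$ comes from a class supported over closed and connecting
orbits.
\end{description}
\end{thm}

Since $\mu$ is a unit, it is determined by the closed set $K$, with no reference
to closed orbits. Theorem~\ref{thm:main} amounts to computing $\mu$ for Morse
families.

Without acyclicity there is an explicit formula comparing two flows.

\begin{cor}\label{cor:nonacyclic}
Let $(\omega,v)$ and $(\omega',v')$ be Morse families on $E$ with
$[\omega]=[\omega']$, whose fibres need not be acyclic. The Morse family on
$E\times S^1$ that interpolates between them (\S\ref{sec:nonacyclic}) has acyclic
fibres. Its Morse term $\hat\cM$ satisfies
\[
\cZ-\cZ'=\pm\int_{S^1}\hat\cM\qquad\text{in }H^{n-1}_+(L\setminus(K\cup K')),
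\]
where the sign depends only on $n$.
\end{cor}

\subsection{Relation to earlier work}

The idea of closing off the graph of the flow by a contraction of the Morse
complex is taken from \cite{HL}. The graph is used as a chain homotopy in
\cite{HaL}, and to build propagators in \cite{Le2,Wa}. For a single manifold, it
is known that the intersection of a propagator with the diagonal sees torsion;
see Lescop \cite{Le1} in dimension three, and compare \cite{Sh,NS}. Our $\cT$ is
the family version of that construction. Sch\"utz \cite{S2} defined zeta
functions for single flows with more general zeros and no broken closed orbits.

Families of real-valued Morse complexes, and their higher torsions, are studied
by Bismut and Goette \cite{BG}, Goette \cite{Go} and Igusa \cite{Ig}. The last two
do not assume the Smale condition. Closed orbits do not occur in that setting.

Our formulas extend the logarithmic form (\ref{eq:HL}), and like it they omit the
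term $g=1$. We do not lift them to higher algebraic $K$-theory, nor compare $\cT$
with the torsions of \cite{BG,Go,Ig}. We treat closed fibres only. For one flow,
the case with boundary follows by doubling \cite[\S3.7]{HL}.

\section{Preliminaries}

\subsection{Notation and conventions}\label{sec:notation}

Points of $\tilde E$ that occur together lie in the same fibre. We identify
subsets of $Y$ with $G$-invariant sets of pairs. For $A,A'\subset Y$, put
\[
AA'=\{(x,z):(x,y)\in A\text{ and }(y,z)\in A'\text{ for some }y\}.
\]
If $A$ and $A'$ are admissible then so is $AA'$, and forgetting $y$ is a proper
map on the set of such triples. Pulling back, multiplying and integrating over
$y$ therefore defines a {\em convolution}
\[
H^i_A(Y)\times H^j_{A'}(Y)\longrightarrow H^{i+j-n}_{AA'}(Y).
\]
It is compatible with enlarging supports. With the usual signs, $[\Delta]$ is a
two-sided unit.

A form $a$ on $Y$ with admissible support is the kernel of the operator
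\[
\gamma\longmapsto(-1)^{n\deg\gamma}\int_y a(x,y)\wedge\gamma(y)
\]
on $\Omega$. Fibre integration is normalized to commute with $d$ and with left
multiplication by forms in $x$. This operator has degree $\deg a-n$, and its
graded commutator with $d$ has kernel $da$. Composition of operators is
convolution of kernels. We do not distinguish an operator from its kernel.

Suppose $G$ is abelian, and $a=\gamma\beta$ for admissible operators
$\beta:\Omega\to M$ and $\gamma:M\to\Omega$. Summing over the zeros gives
\begin{equation}\label{eq:str}
\pi_*(a|_{L_g})=\Str_g(\beta\gamma).
\end{equation}

\begin{lem}\label{lem:acyclic}
If the fibres are acyclic, then $H^*_+(Y)=0$.
\end{lem}

\begin{proof}
The map $(x,y)\mapsto y$ makes $Y$ a bundle over $E$ with fibre $\tilde E_b$. Over
a simplex of $E$ it is a product, and there $h$ differs from $F|_{\tilde E_b}$ by a
bounded function. So $H_+^*$ vanishes over each simplex. Apply the Mayer--Vietoris
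sequence to a finite triangulation of $E$.
\end{proof}

\subsection{The flow relation}

\begin{lem}\label{lem:relation}
\begin{description}
\item{(a)} The set $K$ is closed, and $RK\cup KR\subset K$. If $(x,y)\in K$, then
$F$ is bounded below on the orbit of $x$ and above on the orbit of $y$.
\item{(b)} The set $\Gamma$ is a closed submanifold of $Y\setminus K$,
diffeomorphic to $(E\setminus C)\times[0,\infty)$.
\item{(c)} We have $H^*_\Gamma(Y\setminus K)=0$. Hence $H^*_K(Y)\to H^*_R(Y)$ is an
isomorphism.
\end{description}
\end{lem}

\begin{proof}
Let $S$ be the closed set of pairs $(x,y)$ with
$F(\Phi_{-s}x)\ge F(\Phi_sy)$ for all $s\ge0$. This says that the infimum of $F$ on
the orbit of $x$ is at least its supremum on the orbit of $y$. Hence $S$ is
disjoint from $\Gamma$, it contains $(c,c)$ for each zero $c$, and
$SS\cup\Gamma S\cup S\Gamma\subset S$.

Suppose $(\Phi_{s_i}y_i,y_i)$ converges. If the $s_i$ have a bounded subsequence,
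the limit is in $\Gamma\cup\Delta$. If $s_i\to\infty$, the limit is in $S$, because
$F(\Phi_{s_i-s}y_i)\ge F(\Phi_sy_i)$ for $s\le s_i/2$. Thus $\Gamma\cup S$ is
closed and transitive, so it contains $R$. Therefore $K=R\cap S$, which gives (a).

The map $(y,s)\mapsto(\Phi_sy,y)$ embeds $(E\setminus C)\times\R$ in $Y\setminus K$,
because $h$ has positive derivative in $s$. The half $s\geq0$ is
$\Gamma=R\setminus K$, which is closed in $Y\setminus K$. This gives (b).

By excision we may compute $H^*_\Gamma$ in a tubular neighbourhood of
$(E\setminus C)\times\R$. Removing the half $s\ge0$ of the zero section does not
change the homotopy type of this neighbourhood, as one sees by pushing towards
$s=-\infty$. So $H^*_\Gamma(Y\setminus K)=0$. The exact sequence of the triple
$(Y,Y\setminus K,Y\setminus R)$ completes (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:proofgeneral}

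In the cyclic case $h$ is proper and $R\subset\{h\geq0\}$, so $R$ is admissible.
For Morse families, see Lemma~\ref{lem:boxes}.

(a) By Lemma~\ref{lem:relation}(c), there is a unique $\mu\in H^n_K(Y)$ with the
same image as $[\Delta]$ in $H^n_R(Y)$. For admissible $A$ and $a\in H_A^*(Y)$,
we get
\begin{equation}\label{eq:unit}
\mu a=[\Delta]a=a\ \text{ in }H^*_{RA}(Y),\qquad a\mu=a\ \text{ in }H^*_{AR}(Y).
\end{equation}
Since $RK=KR=K$, the class $\mu$ is the unit of $H^*_K(Y)$.

The class $[\Delta]-\mu\in H^n_{\Delta\cup K}(Y)$ vanishes in $H^n_R(Y)$. So it
equals $\delta U'$ for some class $U'$ on $Y\setminus(\Delta\cup K)$ supported on
$\Gamma\setminus\Delta$. On $Y\setminus K$ we have $\delta U'=[\Delta]=\delta U$.
Since $H^*_\Gamma(Y\setminus K)=0$, this connecting map is injective, and $U'=U$.

(b) Applying $\tr$ to (a) gives $\cT-\cM=\cZ$.

Since $H_+^n(Y)=0$, the class $\mu$ vanishes in $H^n_A(Y)$ for some admissible
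$A\supset K$. Hence $\mu=\mu\mu\mu$ vanishes in $H^n_{K\cup KAK}(Y)$. So
$\delta^{-1}\mu$ comes from a class supported in $KAK$. In the same way,
$[\Delta]$ vanishes in $H^n_{R\cup KAK}(Y)$, so $\delta^{-1}[\Delta]$ comes from a
class supported in $R\cup KAK$. If $(gy,y)$ lies in $K$ or in $KAK$, then
Lemma~\ref{lem:relation}(a) shows that $F$ is bounded on the orbit of $y$. If it
lies in $\Gamma\cap L$, then $y$ projects to a closed orbit. This proves the claims
about supports. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}

By Theorem~\ref{thm:general}, we must show that $\mu$ is represented by a kernel
$\alpha\beta$ coming from a Morse model, and that every Morse model represents it.
The controlled kernels form an algebra. Restricting them to the boxes around the
zeros is a homomorphism, whose kernel is nilpotent up to terms on which $h$ is
arbitrarily large. In the boxes we can compute $\mu$ directly. Both assertions then
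become statements about lifting idempotents.

\subsection{Geometric observations}\label{sec:geometry}

The set $C$ is a finite covering of $B$. Along it, the Hessian splits the vertical
tangent bundle as $V^-\oplus V^+$. In exponential coordinates $x=x_-+x_+$, the
field $v$ is the Hessian applied to $x$, plus $O(|x|^2)$. So for some $r>0$ the
boxes $\{|x_-|,|x_+|\le r\}$ are disjoint, and in them, away from $x=0$,
\begin{itemize}
\item $|x_+|$ has positive derivative along the flow wherever $|x_+|\ge|x_-|$;
\item $|x_-|$ has negative derivative along the flow wherever $|x_-|\ge|x_+|$.
\end{itemize}
Choose $\kappa>0$ so that $F$ increases by at least $2\kappa$ along every flow
segment from a box of size $r/2$ to the boundary of the box of size $r$.

For $p\in\tilde C$, let $N_p$ be the box of size $\eps$ in the fibre through $p$. We
take $\eps<r/2$ so small that $|F-F(p)|<\kappa/2$ on $N_p$. Let $\partial_\pm N_p$ be
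the face $|x_\pm|=\eps$. An orbit through $\partial_+N_p$ leaves $N_p$ at once, and
$|x_+|$ keeps growing until it reaches $r$. The same holds for $\partial_-N_p$ in
backward time. It follows that
\begin{equation}\label{eq:gap}
\text{if an orbit leaves $N_p$ and later meets $N_q$, then }F(q)>F(p)+\kappa .
\end{equation}
In particular no orbit returns to a box.

Let $\cA_p$ and $\cD_p$ be the unions of the forward and of the backward orbits of
the interior $N_p^\circ$. Then
\begin{equation}\label{eq:faces}
\cA_p\cap N_p=N_p\setminus\partial_-N_p,\qquad
\cD_p\cap N_p=N_p\setminus\partial_+N_p,\qquad
\cA_p\cap\cD_p=N_p^\circ .
\end{equation}
A {\em chain from $y$ to $x$\/} is a sequence of zeros $p_1,\dots,p_m$, with $m\geq1$,
such that
\[
y\in\cD_{p_1},\qquad\cA_{p_i}\cap\cD_{p_{i+1}}\neq\emptyset,\qquad x\in\cA_{p_m}.
\]
Let $\cN=\cN_\eps$ be the open set of pairs $(x,y)$ for which such a chain exists.
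For zeros, write $p\preceq q$ if $(q,p)\in\cN$.

\begin{lem}\label{lem:boxes}
\begin{description}
\item{(a)} The sets $\cN\cN$, $\Gamma\cN$ and $\cN\Gamma$ lie in $\cN$.
\item{(b)} Along a chain, $F(p_i)$ increases by more than $\kappa$ whenever $p_i$
changes. If $x,y\in N_p$, then every term of a chain from $y$ to $x$ equals $p$.
\item{(c)} The closure of $\Gamma\cup\cN$ is admissible.
\item{(d)} The relation $R$ consists of the pairs joined by possibly broken flow
lines. Moreover $K\subset\cN_\eps$ and $\bigcap_\eps\overline{\cN_\eps}=K$.
\end{description}
\end{lem}

\begin{proof}
Chains can be concatenated, which gives (a). Part (b) follows from (\ref{eq:gap}).

A pair $(x,y)\in\Gamma\cup\cN$ is joined by a path made of flow segments and of jumps
inside boxes. By (\ref{eq:gap}) this path meets at most $h(x,y)/\kappa+2$ boxes, and
$F$ drops by less than $\kappa$ in each. Outside the boxes, $\omega(v)$ is at least a
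positive constant times $|v|$. So $h>-\kappa$, and the distance from $y$ to $x$ is
bounded by a linear function of $h(x,y)$. This gives (c).

By (c), a sequence of such paths with $h$ bounded stays in a compact set, up to the
action of $G$, and has boundedly many jumps. By the usual compactness theorem for
gradient trajectories, each of its flow segments has a subsequence converging to a
broken flow line. So the relation of being joined by a possibly broken flow line is
closed. It is transitive, and it lies in every closed transitive relation containing
$\Gamma\cup\Delta$, so it is $R$. The zeros on a broken line form a chain, so
$K\subset\cN_\eps$. When $\eps\to0$ the jumps shrink to zeros, and the same compactness
gives the last assertion.
\end{proof}

\subsection{Some formalism}

Let $\cK$ be the differential graded algebra of controlled operators on $\Omega$. By
de Rham's theorem, $H^*(\cK)$ is the cohomology of $Y$ with supports in the closed sets
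contained in $\cN$. We grade it by the degree of kernels. Since
$R\cN\cup\cN R\subset\cN$, equation (\ref{eq:unit}) shows that the image of $\mu$ is the
unit of $H^*(\cK)$. We denote this image by $\mu$ too.

Let $Q\subset Y$ be the union of the products $N_p\times N_p$. Let $\partial_0Q$ be the
part where $x\in\partial_-N_p$ or $y\in\partial_+N_p$. By (\ref{eq:faces}) and
Lemma~\ref{lem:boxes}(b),
\[
\cN\cap Q=Q\setminus\partial_0Q .
\]
Let $\cK_0$ be the algebra of forms on $Q$ that vanish near $\partial_0Q$, with the
convolution that integrates over $N_p$.

\begin{lem}\label{lem:ideal}
Restriction to $Q$ is a surjective homomorphism $\rho:\cK\to\cK_0$ of differential
graded algebras. Let $I$ be its kernel. Any product in $\cK$ with at least $3m$ factors
in $I$ is supported in $\{h\ge(m-1)\kappa\}$.
\end{lem}

\begin{proof}
Let $x,z\in N_p$, and suppose $a(x,y)$ and $b(y,z)$ are both nonzero. Concatenating
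chains and applying Lemma~\ref{lem:boxes}(b) gives $y\in\cA_p\cap\cD_p=N_p^\circ$. So
$\rho(ab)=\rho(a)\rho(b)$. An element of $\cK_0$ has compact support in $\cN\cap Q$, so
it can be extended to $Y$ and cut off inside $\cN$. Thus $\rho$ is surjective.

Now let $b\in I$, and suppose $a(x,y)$, $b(y,z)$ and $c(z,w)$ are all nonzero. If the
concatenated chain from $w$ to $x$ were constant, equal to $p$, then $y$ and $z$ would
lie in $\cA_p\cap\cD_p\subset N_p$. That would force $b(y,z)=0$. So the chain changes at
least once. A product with $3m$ factors in $I$ can be grouped into $m$ such triples, so
its chains change at least $m$ times. The bound follows from Lemma~\ref{lem:boxes}(b)
and the inequality $|F-F(p)|<\kappa/2$ on $N_p$.
\end{proof}

In particular, every power series without constant term in an element of $I$ is a
locally finite sum, and defines an element of $I$.

Let $\alpha^0$ and $\beta^0$ be the pullbacks to the boxes of Thom forms of $V^-$ and
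$V^+$, supported in the open discs of radius $\eps$. Choose their signs so that
$\beta^0\alpha^0=1$. Then $\Pi^0=\alpha^0\beta^0$ is a closed idempotent in $\cK_0$. By
the Thom isomorphism,
\[
H^n(\cK_0)=H^n(Q,\partial_0Q)=H^0(C)\cdot[\Pi^0].
\]
So an idempotent class in $H^n(\cK_0)$ equals $[\Pi^0]$ as soon as it is nonzero over
every component of $C$.

\begin{lem}\label{lem:local}
We have $\rho(\mu)=[\Pi^0]$.
\end{lem}

\begin{proof}
Let $R_1$ be the union of $K$ and the part $s\ge1$ of $\Gamma$. This closed set is
disjoint from $\partial_0Q$, because an orbit leaves a box at $\partial_+N_p$, enters it
at $\partial_-N_p$, and never returns. The difference $R\setminus R_1$ is a half-open
collar. So $H^*_{R_1}(Y)\to H^*_R(Y)$ is an isomorphism, as in
Lemma~\ref{lem:relation}(c). The graph of $\Phi_1$ lies in $R_1$ and is isotopic to
$\Delta$ within $R$. Hence its Thom class equals $\mu$ in $H^n_{R_1}(Y)$.

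The product of the local descending disc of $p$ with its local ascending disc is a
relative $n$-cycle of $(Q,\partial_0Q)$. It meets the graph of $\Phi_1$ only at
$(p,p)$, and transversely. So the idempotent class $\rho(\mu)$ is nonzero over every
component of $C$.
\end{proof}

\subsection{Constructing the Morse complex}

We now prove Theorem~\ref{thm:main}(a). Extend $\alpha^0_p$ and $\beta^0_p$ slightly
beyond $N_p$, to forms supported in $\cA_p$ and $\cD_p$ respectively, inside the box of
size $r$. These extensions need not be closed. They are controlled, and
(\ref{eq:faces}) shows that $\beta^0\alpha^0=1$ still holds. So $\Pi^0=\alpha^0\beta^0$
is now an idempotent of $\cK$.

Let $\Theta\in\cK$ be a closed kernel representing $\mu$. By Lemma~\ref{lem:local} and
the surjectivity of $\rho$, we can add an exact kernel to arrange that
$\Theta-\Pi^0\in I$. Then $\Xi=\Theta-\Theta^2$ is a closed element of $I$. Put
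\[
\Pi=\tfrac12+(\Theta-\tfrac12)(1-4\Xi)^{-1/2},
\]
using the binomial series. This is a closed element of $\Theta+I$. It is idempotent,
because $(\Theta-\frac12)^2=\frac14(1-4\Xi)$.

The operator
\[
u=\Pi\Pi^0+(1-\Pi)(1-\Pi^0)=1+(\Pi-\Pi^0)(2\Pi^0-1)
\]
lies in $1+I$, so it has an inverse in $1+I$. It satisfies $u\Pi^0=\Pi u$. Therefore
$\alpha=u\alpha^0$ and $\beta=\beta^0u^{-1}$ are controlled, with $\beta\alpha=1$ and
$\alpha\beta=\Pi$. They form a Morse model. \qed

\subsection{Calculating the Morse term}

\begin{pro}\label{pro:unit}
For every Morse model, $\Pi=\alpha\beta$ represents the unit $\mu$ of $H^*(\cK)$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:boxes}(b), the restriction of $\Pi$ to $N_p\times N_p$ is
$\pm\alpha_p(x)\beta_p(y)$. The form $\alpha_p\wedge\beta_p$ is supported in
$N_p^\circ$, and its integral is $\pm(\beta\alpha)_{pp}=\pm1$. So the idempotent class
$\rho[\Pi]$ is nonzero on the diagonal of each $N_p\times N_p$, which is a relative
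cycle of $(Q,\partial_0Q)$. Hence $\rho[\Pi]=[\Pi^0]=\rho(\mu)$.

As $\rho$ is surjective, $\mu-[\Pi]$ is represented by a closed kernel $e\in I$. Since
$\mu$ is the unit and $\Pi^2=\Pi$, the class $\mu-[\Pi]$ is idempotent. So $e-e^2=d\xi$
for some $\xi\in\cK$. By Lemma~\ref{lem:ideal},
\[
e=\sum_{j\ge0}e^j(e-e^2)=d\Bigl(\sum_{j\ge0}e^j\xi\Bigr),
\]
where the sums are locally finite. Thus $\mu=[\Pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
From $\beta\alpha=1$ and $d\Pi=\Pi d$ we get $d\alpha=\alpha d_M$ and
$\beta d=d_M\beta$. By Lemma~\ref{lem:acyclic}, $\Pi=[d,P]$ for some admissible kernel
$P$. Then $\beta P\alpha$ is a contraction.

For any contraction $W$ we have $[d,\alpha W\beta]=\alpha\beta=\Pi$. By
Proposition~\ref{pro:unit}, the restriction of $\alpha W\beta$ to
$L\setminus\overline{\cN}$ therefore represents $\tr\mu$. Now apply
Theorem~\ref{thm:general}(b).
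\end{proof}

\subsection{Extension to the non-acyclic case}\label{sec:nonacyclic}

We prove Corollary~\ref{cor:nonacyclic}. Write $\omega'=\omega+d\chi$, and let
$\theta\in\R/2\pi\Z$. Choose a function $\lambda(\theta)$ equal to $0$ near $0$ and to
$1$ near $\pi$. Choose $\nu(\theta)\ge0$, not identically zero, vanishing near both
points. On the bundle $E\times S^1\to B$, put
\[
\hat v=(1-\lambda)v+\lambda v'+\sin\theta\,\partial_\theta,\qquad
\hat\omega=\omega+d(\lambda\chi)+\nu\,d\theta-c\,d(\cos\theta).
\]
This is a Morse family when $c$ is large. Indeed it is a product near $\theta=0$ and
$\theta=\pi$, and elsewhere the term $c\sin^2\theta$ dominates $\hat\omega(\hat v)$. We
use the covering $\tilde E\times\R$.

Let $A$ be an admissible subset of $\hat Y$, and let $A^+$ be the set swept out from $A$
by increasing the coordinate $\theta$ of the first point. Since $\int\nu>0$, the set
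$A^+$ is admissible. Its complement meets each $\theta$-line in a nonempty open
interval, so $H^*_{A^+}(\hat Y)=0$. The same argument in a fibre shows that the fibres
are acyclic. Taking $A=\hat\Delta$ shows that $\hat\cT$ is supported in
$\hat\Delta^+$. This set is disjoint from $L\times S^1\subset\hat L$, so $\hat\cT$
vanishes on $L\times S^1$.

All closed orbits and broken closed orbits of $\hat v$ lie in $\theta=0$ or $\theta=\pi$.
There they are those of $v$ and of $v'$. The $\theta$-direction is expanded in the first
case and contracted in the second, so the two contribute with opposite signs:
$\int_{S^1}\hat\cZ=\pm(\cZ-\cZ')$. Now integrate the identity $\hat\cZ+\hat\cM=0$ over
$S^1$. \qed

\section{The relation with Reidemeister torsion}

\subsection{Proof of Theorem \ref{thm:base}}

For controlled operators on $M$, write $\sigma\sim\sigma'$ if
$\sigma-\sigma'=[d_M,\sigma'']$ with $\sigma''$ controlled. We claim that
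\begin{equation}\label{eq:claim}
\beta\eta\alpha\sim[d_M,F_0]\cdots[d_M,F_j].
\end{equation}
Let $\gamma$ and $\gamma'$ be closed forms on $E$. Then $\gamma'\Pi$ is a closed element
of $\cK$. By Proposition~\ref{pro:unit}, $\gamma'\Pi-\Pi\gamma'\Pi=[d,\xi]$ for some
$\xi\in\cK$. Composing with $\beta\gamma$ on the left and $\alpha$ on the right gives
\[
\beta\gamma\gamma'\alpha\sim(\beta\gamma\alpha)(\beta\gamma'\alpha).
\]
Next, $\eta_i=[d,F_i]$, so $\beta\eta_i\alpha=[d_M,\beta F_i\alpha]$. Also
$\beta F_i\alpha-F_i=\beta(F_i\alpha-\alpha F_i)$. This operator is controlled, because
$F_i\alpha-\alpha F_i$ has the $G$-invariant kernel $(F_i(x)-F_i(p))\alpha_p(x)$. Hence
$\beta\eta_i\alpha\sim[d_M,F_i]$, and (\ref{eq:claim}) follows.

By hypothesis the compact set $L_g$ is disjoint from $K$. By Lemma~\ref{lem:boxes}(d) it
is disjoint from $\overline{\cN_\eps}$ when $\eps$ is small. So Theorem~\ref{thm:main}
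holds on all of $L_g$, and $\Str_g\sigma=0$ for every controlled $\sigma$. For such
$\sigma$,
\[
\Str_g([d_M,\sigma]W)=d\Str_g(\sigma W)\pm\Str_g\sigma
\]
is exact. By (\ref{eq:str}),
\[
\pi_*\bigl(\eta\wedge(\alpha W\beta)|_{L_g}\bigr)=\Str_g(\beta\eta\alpha W).
\]
By (\ref{eq:claim}), this differs by an exact form from the middle term of the
theorem. \qed

\subsection{The case of one flow}\label{sec:point}

Let $B$ be a point, and consider the cyclic case. Suppose that $v$ is Morse--Smale with
nondegenerate closed orbits, as in \cite{HL}. We check that Theorem~\ref{thm:base}, with
$j=0$ and $\eta_0=d\phi$, is equation (\ref{eq:HL}).

\begin{lem}\label{lem:classical}
Fix $c>0$, and take any Morse model with $\eps$ small. After rescaling the generators of
$M$ by nonzero constants, the entries $(d_M)_{qp}$ with $F(q)-F(p)\le c$ are the signed
numbers of flow lines from $p$ to $q$.
\end{lem}

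\begin{proof}
By Lemma~\ref{lem:boxes}(d), within any fixed range of heights and for small $\eps$, the
relation $p\preceq q$ means that a broken flow line leads from $p$ to $q$. If $p\ne q$
this forces $\ind q>\ind p$. Both numbers in the lemma vanish unless $p\preceq q$ and
$\ind q=\ind p+1$, so assume this. Then no zero lies strictly between $p$ and $q$.

From $d\alpha=\alpha d_M$ we get
$\beta_q\wedge d\alpha_p=\pm(d_M)_{qp}\,\beta_q\wedge\alpha_q$, which is supported in
$N_q$. Likewise $d\beta_q\wedge\alpha_p$ is supported in $N_p$. Let $\Sigma$ be a regular
level set between the two boxes. Stokes' theorem gives
\[
(d_M)_{qp}=\pm\int_\Sigma\beta_q\wedge\alpha_p ,
\]
with a sign depending only on $n$ and the index. As $\eps\to0$, the support of the
integrand shrinks to the finitely many points where flow lines from $p$ to $q$ cross
$\Sigma$.

Fix a compact disc in the ascending manifold of $p$ that contains $p$ and all these
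crossing points, for all $q$ under consideration. The ascending manifolds of the other
zeros reachable from $p$ form a closed set disjoint from this disc. Choose a thin
tubular neighbourhood of the disc that avoids them. For small $\eps$, the form $\alpha_p$
is closed on this neighbourhood and supported near the zero section. So it represents a
multiple $c_p$ of the Thom class. Similarly $\beta_q$ represents a multiple $c_q'$ of the
Thom class of a descending disc. Since $\beta\alpha=1$, we have $c_pc_p'=\pm1$. Each flow
line thus contributes its intersection sign times $c_pc'_q$, and the lemma follows.
\end{proof}

\paragraph{The Morse term.}
We have $[F,d_M]=t\frac{d}{dt}d_M+[F^0,d_M]$, where $F^0$ is a constant diagonal matrix.
The second term contributes the constant $\Str F^0$ to $\Str([F,d_M]W)$. With the
convention of \cite{HL}, a complex $M^i\to M^{i+1}$ has torsion $(\det d)^{(-1)^{i+1}}$,
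and
\[
\Str\Bigl(\bigl(t\tfrac{d}{dt}d_M\bigr)W\Bigr)=t\tfrac{d}{dt}\log\tau(M).
\]
Indeed, this holds for two-term complexes, neither side depends on $W$, and the two sides
change equally under a change of basis. So the middle term of Theorem~\ref{thm:base} is
$-t\frac{d}{dt}\log\tau(M)$. The torsion is an alternating product of nonzero minors. By
Lemma~\ref{lem:classical}, any given coefficient of its logarithmic derivative is the
classical one when $\eps$ is small.

\paragraph{The closed orbit term.}
The class $U$ is represented by the kernel of $\int_0^\infty\iota_v(\Phi_s)_*\,ds$, since
away from $K$ the commutator of this operator with $d$ is the identity. Near a closed
orbit, rescale time and choose coordinates so that $v=\partial_\phi$. Then
$d\phi\wedge\iota_v$ is the projection onto the forms divisible by $d\phi$. So a fixed
point of $f^k$ contributes minus its Lefschetz sign for $f^{-k}$, namely
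\[
-\sign\det(1-df^{-k})=(-1)^n\sign\det(1-df^k).
\]
Hence $\int_Xd\phi\wedge\cZ_{t^k}=(-1)^n\Fix(f^k)$.

\paragraph{The topological term.}
We use Latour's trick, as in \cite{H}. Let $v'$ be a Morse--Smale gradient of a
real-valued Morse function $\psi$. Homotope $\phi$ to a function $\phi'$ that is constant
near each critical point of $\psi$. For large $c$, the pair $(d\phi'+c\,d\psi,v')$ is a
Morse family without closed orbits. Its Morse complex is the twisted cellular complex of
the handle decomposition, whose torsion is $\tau(X,\phi)$ \cite[\S9]{Mi}. Applying
Theorem~\ref{thm:base} to $v'$ gives, up to the constant term,
\[
\sum_{k\ne0}t^k\int_Xd\phi\wedge\cT_{t^k}=-t\frac{d}{dt}\log\tau(X,\phi).
\]
Applying it to $v$ now gives (\ref{eq:HL}).

\subsection{Generic families}

\begin{pro}\label{pro:generic}
Let $\omega$ be Morse on each fibre, and let $v$ be its gradient for a generic vertical
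metric. In ordinary cohomology, the restriction
$H^{n-1}_+(L)\to H^{n-1}_+(L\setminus K)$ is injective. If $G$ is abelian and $g\neq1$,
then $H^{n-1}(L_g;\R)\to H^{n-1}(L_g\setminus\overline{\cN_\eps};\R)$ is injective for
small $\eps$.
\end{pro}

\begin{proof}
A point of $K\cap L$ lies over a zero or over a broken closed orbit in $E$. By deleting
loops, we may assume that this broken orbit consists of $m\geq1$ distinct flow lines.
Distinct flow lines can be moved independently, by varying the metric near one point of
each. By the Sard--Smale theorem, for a generic metric such configurations form a
manifold of dimension $\dim B-m$, because the index differences add up to zero. Marking a
point adds one dimension. So $K\cap L$ is covered by countably many smooth images of
manifolds of dimension at most $\dim B$, and it has dimension at most $\dim B$.

The kernel of the first restriction comes from $H^{n-1}_{K\cap L}(L)$. By duality this is
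a Borel--Moore homology group of $K\cap L$ in degree $\dim B+1$, so it vanishes. The same
argument applies to $L_g$. Over $\R$, the cohomology of $L_g\setminus K$ is the inverse
limit of that of the sets $L_g\setminus\overline{\cN_\eps}$. Since $H^{n-1}(L_g;\R)$ is
finite dimensional, the second assertion follows.
\end{proof}

\subsection{An example}\label{sec:example}

Let $X_0$ be a closed oriented manifold with an acyclic class $[d\phi]$. Let $E'\to B$ be
an oriented bundle of closed manifolds, with vertical Euler class $e$. On
$E=X_0\times E'$, the Thom class of the diagonal is the product of those of the two
factors. Hence
\[
\cT(E)=\pm\,\cT(X_0)\times e .
\]

Take $X_0=B=S^1$. Let $P_0$ be the product of $S^2$ with a surface of genus two, so that
$\chi(P_0)=-4$. Choose four disjoint sections of $B\times P_0\to B$. Three are constant,
and the fourth runs around a loop $\ell$ with $[\ell]\ne0$ in $H_1(P_0;\R)$. Form $E'$ by
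fibrewise connected sum with $\mathbb{CP}^2$ along each section. Its fibre $P$ is
connected and has $\chi(P)=0$.

To compute $e$, take a vertical vector field on $B\times P_0$ that is radial near the
sections. Each connected sum replaces a zero of index $1$ by zeros of total index $2$. So
under the collapse $E'\to B\times P_0$, the cycle dual to $e$ maps to
\[
-4[B]+3[B]+([B]+[\ell])=[\ell].
\]
Thus $e\ne0$, although $e$ vanishes on each fibre. By \S\ref{sec:point},
$\cT_{t^k}(S^1)=-1$ for all $k\geq1$. Therefore $\cT_{t^k}(E)=\pm e\neq0$ for all $k\geq1$.

On a single fibre $S^1\times P$ the torsion is $1$, so (\ref{eq:HL}) forces no orbits. In
fact $P$ carries a nowhere vanishing vector field $w$ without closed orbits \cite{Wi}, and
then $\partial_\phi+w$ is a gradient of $\phi$ with neither zeros nor closed orbits. The
family behaves differently. By Theorem~\ref{thm:general}, for every smooth function
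$E\to S^1$ homotopic to $\phi$ and every vertical metric, the closed and connecting orbits
carry the nonzero class in $H_2(E;\R)$ dual to $e$. If there are no fibrewise critical
points, then for every $k\ge1$ the closed orbits of degree $k$, multiple covers included,
carry this class by themselves.

\end{document}
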